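\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Uniform critical Hardy--Sobolev inequalities\\ and a counterexample to the half-space conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filippas, Maz'ya and Tertikas proved that the sharp $L^p$ Hardy inequality for the distance to a manifold of codimension $k<n$ admits a critical Sobolev remainder. They assume $2\le p<n$ and a superharmonicity condition on the distance, and their constant depends on the geometry. We show that superharmonicity alone suffices, for every $p>1$, $p\ne k$, with a constant independent of the geometry. This covers all mean convex domains. We also replace $L^{p^*}$ by the optimal Lorentz space $L^{p^*,p}$. For $p=2$ and $k=1$ we obtain an explicit constant, asymptotic to $4/5$ of the sharp Sobolev constant as $n\to\infty$. Finally, we disprove in high dimensions the conjecture that every convex domain has the same best constant as the half-space.
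\end{abstract}

\section{Introduction}

Let $n\ge2$, let $K\subset\R^n$ be closed and nonempty, and let $U\subset\R^n\setminus K$ be open. Throughout,
\[
d(x)=\dist(x,K),\qquad 1\le k<n,\qquad 1<p<\infty,\qquad p\ne k,\qquad H=\frac{p-k}{p}.
\]
We call $q$ \emph{admissible} if $p<q<\infty$ and, in case $p<n$, also $q\le p^*:=np/(n-p)$. Put
\[
I[u]=\int|\nabla u|^p\dd x-|H|^p\int\frac{|u|^p}{d^p}\dd x,
\qquad
N_q[u]=\Big(\int d^{-q+\frac{q-p}{p}n}|u|^q\dd x\Big)^{p/q}.
\]
In particular $N_{p^*}[u]=\|u\|_{p^*}^p$. The condition $-\Delta_p d^{(p-k)/(p-1)}\ge0$ of \cite{BFT} can be written as
\begin{equation}
(p-k)\dv(d^{1-k}\nabla d)\le0\quad\text{in }\mathcal D'(U).\tag{C}
\end{equation}
For $k=1$, $U=\Omega$ and $K=\partial\Omega$, it says that $-\Delta d\ge0$ in $\Omega$. This holds for convex domains. For $C^2$ domains it is equivalent to nonnegative mean curvature of the boundary \cite{LLL,Ps}.

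\subsection*{Previous results}

The inequality
\begin{equation}\label{HSM}
I[u]\ge c\,N_q[u],\qquad u\in C_c^\infty(U),
\end{equation}
is due to Maz'ya \cite{M} for $p=2$ and affine $K$. The main theorem of Filippas, Maz'ya and Tertikas \cite[Theorem 1.1]{FMT} concerns $2\le p<n$, a compact $C^2$ manifold $K$ of codimension $k$, and $U=\Omega\setminus K$ with $\Omega$ bounded. It has two parts.
\begin{enumerate}
\item[(i)] Under (C), inequality \eqref{HSM} holds with $c$ depending on $\Omega$ and $K$.
\item[(ii)] Without (C), it holds with $c=c(n,k,p,q)$ once a term $M\int|u|^p$ is added on the left.
\end{enumerate}
They also prove (i) when $d$ is bounded and $|d\Delta d+1-k|\le c_0d$ near $K$, again with a constant depending on the geometry.

For \emph{convex} domains, with $k=1$, $q=p^*$ and $2\le p<n$, Frank and Loss \cite{FL} proved \eqref{HSM} with $c=c(n,p)$. Banerjee, Kijaczko and Sahu \cite{BKS} recently extended this to $1<p<2$. They also proved \eqref{HSM} in that range for \emph{affine} $K$. Both papers treat arbitrary domains with Davies' mean distance in place of $d$, and use convexity to return to $d$.

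For the best constant, take $p=2$, $k=1$, $n\ge3$, and define
\[
S(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}
\frac{\int_\Omega\big(|\nabla u|^2-\frac{u^2}{4d^2}\big)\dd x}{\|u\|_{2^*}^2},
\qquad d=\dist(\cdot,\partial\Omega).
\]
Let $\omega_n$ be the volume of the unit ball, and let
\[
S_n=\tfrac{n(n-2)}4\big((n+1)\omega_{n+1}\big)^{2/n}
\]
be the best constant in the Sobolev inequality $\|\nabla u\|_2^2\ge S_n\|u\|_{2^*}^2$ on $\R^n$ \cite{Ta}. Tertikas and Tintarev \cite{TT} showed that $S(\R^n_+)<S_n$ for $n\ge4$. Benguria, Frank and Loss \cite{BFL} showed that $S(\R^3_+)=S_3$. A conjecture of Tertikas and Tintarev, recorded in \cite{BFL} and posed again as a question after Theorem 1.1 of \cite{FL}, states that
\begin{equation}\label{conj}
S(\Omega)=S(\R^n_+)\quad\text{for every convex domain }\Omega\subsetneq\R^n.
\end{equation}
It is true for balls \cite{BFL}.

\subsection*{New results}

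For $p<n$ we use the Lorentz quasinorm
\[
\|u\|_{p^*,p}^p=p^*\int_0^\infty t^{p-1}\,|\{|u|>t\}|^{1-p/n}\dd t .
\]

\begin{theorem}\label{T1}
Let $K$ be any nonempty closed set, and let $U\subset\R^n\setminus K$ be any open set on which \textup{(C)} holds. For every admissible $q$ and every $u\in C_c^\infty(U)$,
\[
I[u]\ge c(n,k,p,q)\,N_q[u].
\]
If $p<n$, then also
\[
I[u]\ge c(n,k,p)\,\|u\|_{p^*,p}^p .
\]
The constants are positive and do not depend on $K$ or $U$.
\end{theorem}

Compared with (i), this removes the smoothness and boundedness assumptions, the restriction $2\le p<n$, and the dependence of $c$ on the geometry. Compared with the inequalities for $d$ in \cite{FL,BKS}, it replaces convexity or flatness by (C).

To our knowledge the Lorentz estimate is new even for convex domains. The space $L^{p^*,p}$ is strictly smaller than $L^{p^*}$. It is the smallest rearrangement-invariant target for the ordinary Sobolev inequality (see \cite{EKP}), so it cannot be improved within that class here.

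\begin{theorem}\label{T2}
Let $K\subset\R^n$ be a compact embedded $C^{1,\alpha}$ manifold without boundary, of codimension $k$, where $0<\alpha\le1$. There is $M=M(K,p)$ such that, for every admissible $q$ and every $u\in C_c^\infty(\R^n\setminus K)$,
\[
I[u]+M\int|u|^p\dd x\ge c(n,k,p,q)\,N_q[u].
\]
If $p<n$, the right side may be replaced by $c(n,k,p)\|u\|_{p^*,p}^p$.
\end{theorem}

This improves (ii) in the range of $p$, the regularity of $K$, and the target space.

Our last theorem concerns the size of the constant. Put
\[
A_n=\tfrac{n^2}4\,\omega_n^{2/n}.
\]
By Stirling's formula, both $A_n$ and $S_n$ are asymptotic to $\pi en/2$.

\begin{theorem}\label{T3}\leavevmode
\begin{enumerate}
\item[(a)] If $n\ge3$ and $\Omega\subsetneq\R^n$ is any domain with $-\Delta d\ge0$, then
\[
S(\Omega)\ge\frac45\Big(\frac{n-2}{n-1}\Big)^2A_n .
\]
\item[(b)] If $n\ge4$, then $S(\R^n_+)\ge(1-4/n)A_n$.
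\item[(c)] For every $n\ge10^{12}$ there is a bounded smooth convex domain $\Omega\subset\R^n$ with
\[
S(\Omega)\le(1-2\cdot10^{-7})A_n<S(\R^n_+).
\]
In particular, conjecture \eqref{conj} is false.
\end{enumerate}
\end{theorem}

Thus $S(\R^n_+)/S_n\to1$, while the infimum of $S(\Omega)/S_n$ over convex domains has all its limit points in $[4/5,\,1-2\cdot10^{-7}]$. The same holds for the infimum over mean convex domains. The numbers in (c) are not optimized. We do not determine the best uniform constant, and we do not decide \eqref{conj} in low dimensions.

As in \cite{BFT,FMT}, we substitute $u=d^Hv$ and integrate by parts against $d^{1-k}\nabla d$. The main difference is the location of the cutoff. In \cite{FMT} it lies at a fixed distance from $K$, chosen according to the geometry. Here it lies at a distance that depends on the value of $u$.

\section{A truncation lemma}\label{S2}

Replacing $u$ by $|u|$, we assume from now on that $u\ge0$ is Lipschitz, has compact support in $U$, and is not identically zero. Recall that $|\nabla d|=1$ a.e.\ in $U$. Put $v=d^{-H}u$. On $\{u>0\}$ define
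\begin{equation}\label{defs}
\zeta=\frac{d\,\nabla v}{v}=\frac{d\,\nabla u}{u}-H\nabla d,
\qquad
\dd\nu=\frac{u^p}{d^p}\dd x=d^{-k}v^p\dd x .
\end{equation}
Integrals with respect to $\nu$ are taken over $\{u>0\}$. Since $u\zeta$ is bounded, $\int(1+|\zeta|)^p\dd\nu<\infty$.

Let $\Phi(t)=t^2(1+t)^{p-2}$. For $t\ge0$ and $\eta>0$,
\begin{equation}\label{Phi}
(1+t)^p\le C_p(1+\Phi(t)),\qquad
t\le\eta+C_{p,\eta}\Phi(t),\qquad
t\le\eta\,\Phi(t)+C_{p,\eta}.
\end{equation}
For vectors $a,z\in\R^n$ with $|a|=|H|$ we have the standard inequality
\[
|a+z|^p-|a|^p-p|a|^{p-2}a\cdot z\ge c_1\Phi(|z|),\qquad c_1=c_1(n,k,p)>0.
\]
Indeed, the left side is positive for $z\ne0$ by strict convexity. It is comparable to $|z|^2$ near $0$ and to $|z|^p$ near infinity. (For $p<2$ this is also the starting point of \cite{BKS}.) Since $I[u]=\int(|H\nabla d+\zeta|^p-|H|^p)\dd\nu$, we obtain
\begin{equation}\label{gs}
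I[u]\ge c_1\int\Phi(|\zeta|)\dd\nu+p|H|^{p-2}H\int\nabla d\cdot\zeta\dd\nu .
\end{equation}

To treat Theorems \ref{T1} and \ref{T2} together, fix a measurable vector field $Y$ on $U$ such that
\begin{equation}\label{Y}
|Y|\le1,\qquad \mu:=-\dv(d^{1-k}Y)\ \text{ is a signed Radon measure on }U.
\end{equation}
Define
\[
\E=\int\big(\Phi(|\zeta|)+1-Y\cdot\nabla d\big)\dd\nu+\int v^p\dd|\mu| .
\]
Note that $1-Y\cdot\nabla d\ge0$. For Theorem \ref{T1} we will take $Y=\nabla d$.

\begin{lemma}\label{Lparts}
Let $\theta$ be bounded and locally Lipschitz on $\{u>0\}$, with $d|\nabla\theta|\le C(1+|\zeta|)$ a.e.\ for some $C$. Then
\begin{equation}\label{parts}
\int Y\cdot(p\theta\zeta+d\,\nabla\theta)\dd\nu=\int_{\{u>0\}} v^p\theta\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\varphi=v^p\theta$ by zero outside $\{u>0\}$. It is continuous. Its gradient on $\{u>0\}$ is bounded, because $v^p\zeta=d\,v^{p-1}\nabla v$ is bounded. Hence $\varphi$ is Lipschitz with compact support in $U$. Mollification gives $\int d^{1-k}Y\cdot\nabla\varphi\dd x=\int\varphi\dd\mu$, which is \eqref{parts}.
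\end{proof}

\begin{lemma}[Truncation]\label{Lkey}
Let $\Lambda\ge1$. Let $y>0$ be locally Lipschitz on $\{u>0\}$, and suppose that a.e.
\[
d\,\nabla\log y=a\nabla d+b\zeta,\qquad \Lambda^{-1}\le a\le\Lambda,\qquad |b|\le\Lambda,
\]
with measurable functions $a,b$. Then, for $0<\varepsilon\le1$,
\[
\int_{\{y<1\}}y\dd\nu\le C(p,\Lambda,\varepsilon)\,\E+\varepsilon\,\nu\{y\ge1\}.
\]
\end{lemma}

\begin{proof}
Call the left side $J$. It is finite. With $\theta=\min(y,1)$, identity \eqref{parts} reads
\[
\int_{\{y<1\}}a\,y\,Y\cdot\nabla d\dd\nu
=\int v^p\theta\dd\mu-\int\big(p+b\mathbf 1_{\{y<1\}}\big)\theta\,Y\cdot\zeta\dd\nu .
\]
Writing $Y\cdot\nabla d=1-(1-Y\cdot\nabla d)$, we deduce
\[
\Lambda^{-1}J\le\Lambda\E+(p+\Lambda)\int\theta|\zeta|\dd\nu .
\]
The second inequality in \eqref{Phi} gives
\[
\int\theta|\zeta|\dd\nu\le\eta\big(J+\nu\{y\ge1\}\big)+C_{p,\eta}\E .
\]
Choose $\eta=\varepsilon/(2\Lambda(p+\Lambda))$ and absorb the resulting multiple of $J$.
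\end{proof}

\section{The energy controls the critical norms}

In this section constants depend only on $n,k,p$ and, where it occurs, $q$.

\begin{proposition}\label{Pq}
For every admissible $q$ we have $N_q[u]\le C\E$.
\end{proposition}

\begin{proof}
Put $f=d^{(n-p)/p}u=d^{(n-k)/p}v$ and $\dd\lambda=d^{-n}\dd x$. Then
\begin{equation}\label{f}
\dd\nu=f^p\dd\lambda,\qquad
N_q[u]=\Big(\int f^q\dd\lambda\Big)^{p/q},\qquad
d\,\nabla\log f=\frac{n-k}p\nabla d+\zeta .
\end{equation}
By homogeneity we may assume $\int f^q\dd\lambda=1$. Then $\nu\{f\ge\tau\}\le\tau^{p-q}$ for all $\tau>0$.

\emph{Small values of $f$.} Since $k<n$ and $q>p$, Lemma \ref{Lkey} applies to $y=(f/(2\tau))^{q-p}$, with $\Lambda$ independent of $\tau$. Taking $\varepsilon=1/4$ and multiplying by $(2\tau)^{q-p}$ gives
\begin{equation}\label{small}
\int_{\{f<2\tau\}}f^q\dd\lambda\le C\tau^{q-p}\E+\frac14 .
\end{equation}

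\emph{Large values of $f$.} Every Lipschitz $g\ge0$ with compact support in $\R^n\setminus K$ satisfies
\[
\Big(\int g^q\dd\lambda\Big)^{p/q}\le C\int\big(d^p|\nabla g|^p+g^p\big)\dd\lambda .
\]
To see this, decompose $\R^n\setminus K$ into Whitney cubes \cite[Chapter VI]{St}. On each cube, $d$ is comparable to the side length, with constants depending only on $n$. The inequality on one cube is therefore the rescaled embedding $W^{1,p}\subset L^q$ for the unit cube. Now sum over the cubes, using $p/q\le1$.

Apply this to $g=(f-\tau)_+$. By \eqref{f} and \eqref{Phi}, the right side is at most
\[
C\int_{\{f>\tau\}}(1+|\zeta|)^p\dd\nu\le C(\E+\tau^{p-q}).
\]
Since $f\le2g$ on $\{f\ge2\tau\}$, combining this with \eqref{small} gives
\[
1\le\frac14+C\tau^{q-p}\E+C(\E+\tau^{p-q})^{q/p}.
\]
Fix $\tau$ so large that $C(2\tau^{p-q})^{q/p}\le1/4$. Then either $\E\ge\tau^{p-q}$ or $C\tau^{q-p}\E\ge1/2$. In both cases $\E\ge c>0$.
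\end{proof}

\begin{proposition}\label{PL}
If $p<n$, then $\|u\|_{p^*,p}^p\le C\E$.
\end{proposition}

\begin{proof}
Let $m(t)=|\{u>t\}|$. Since $1+\frac p{n-p}H=\frac{n-k}{n-p}>0$, we can fix $\Gamma=\Gamma(n,k,p)$ with
\[
\Gamma>\frac p{n-p},\qquad 1+\Gamma H>0 .
\]
Define a regularized radius of the level sets by
\[
r(t)=\sup_{0<s\le1}s^\Gamma m(st)^{1/n}=t^{-\Gamma}\sup_{0<s\le t}s^\Gamma m(s)^{1/n},\qquad t>0 .
\]
Then $0<r<\infty$ and $r\ge m^{1/n}$. The first formula shows that $r$ is nonincreasing, and the second that $t^\Gamma r(t)$ is nondecreasing. So $r$ is locally Lipschitz, and $\gamma(t):=-tr'(t)/r(t)$ lies in $[0,\Gamma]$. We put $\gamma=0$ where $r'$ does not exist. Set
\[
L=\int_0^\infty t^{p-1}r^{1-p}m^{1-1/n}\dd t,\qquad
B=\int_0^\infty t^{p-1}m^{1-p/n}\dd t .
\]
Both are finite, because $u$ is bounded and has compact support. It suffices to prove $L\le C\E$ and $B\le CL$.

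\emph{Step 1: $L\le C\E$.} For $\kappa>0$ put $y=(\kappa d/r(u))^{p-1}$. By the chain rule and \eqref{defs},
\[
d\,\nabla\log y=(p-1)\big[(1+\gamma(u)H)\nabla d+\gamma(u)\zeta\big]\quad\text{a.e.}
\]
Since $1+\gamma H\ge\min(1,1+\Gamma H)>0$, Lemma \ref{Lkey} applies with $\Lambda$ independent of $\kappa$.

Let $p'=p/(p-1)$. By \eqref{Phi} and Young's inequality,
\[
y(1+|\zeta|)\le
\begin{cases}
C\,(y+\Phi(|\zeta|))&\text{if }y<1,\\
C\,(y^{p'}+\Phi(|\zeta|))&\text{if }y\ge1 .
\end{cases}
\]
Using Lemma \ref{Lkey} with $\varepsilon=1$, and $\nu\{y\ge1\}\le\int y^{p'}\dd\nu$, we get
\[
\int y\,|H\nabla d+\zeta|\dd\nu\le C\E+C\int y^{p'}\dd\nu .
\]
The distance function cancels in both integrals, and the inequality becomes
\begin{equation}\label{nod}
\kappa^{p-1}\int\Big(\frac u{r(u)}\Big)^{p-1}|\nabla u|\dd x
\le C\E+C\kappa^p\int\Big(\frac u{r(u)}\Big)^p\dd x .
\end{equation}
By the coarea formula and the isoperimetric inequality, the integral on the left is at least $n\omega_n^{1/n}L$. By the layer cake formula and $r\ge m^{1/n}$, the integral on the right equals
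\[
\int_0^\infty p(1+\gamma)\,t^{p-1}r^{-p}m\dd t\le p(1+\Gamma)L .
\]
Choosing $\kappa=\kappa(n,k,p)$ small in \eqref{nod} gives $L\le C\E$.

\emph{Step 2: $B\le CL$.} Let $\sigma=\Gamma(n-p)>p$. Since $m$ is nonincreasing,
\[
r(t)^{n-p}=t^{-\sigma}\sup_{s\le t}s^\sigma m(s)^{1-p/n}
\le\sigma t^{-\sigma}\int_0^ts^{\sigma-1}m(s)^{1-p/n}\dd s .
\]
By Fubini's theorem, $\int_0^\infty t^{p-1}r^{n-p}\dd t\le\frac\sigma{\sigma-p}B$. With $\vartheta=\frac{n-p}{n-1}$ we have
\[
m^{1-p/n}=\big(r^{1-p}m^{1-1/n}\big)^\vartheta\,\big(r^{n-p}\big)^{1-\vartheta}.
\]
H\"older's inequality gives $B\le L^\vartheta\big(\frac\sigma{\sigma-p}B\big)^{1-\vartheta}$, and hence $B\le CL$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $Y=\nabla d$. By (C), the distribution $H\mu$ is nonnegative. It is therefore a Radon measure, and \eqref{Y} holds. By \eqref{gs}, and \eqref{parts} with $\theta=1$,
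\[
I[u]\ge c_1\int\Phi(|\zeta|)\dd\nu+|H|^{p-1}\int v^p\dd|\mu|\ge\min(c_1,|H|^{p-1})\,\E .
\]
Now apply Propositions \ref{Pq} and \ref{PL}.
\end{proof}

For Theorem \ref{T2} we replace $\nabla d$ by a smooth field. Below, $C_K$ denotes constants that may depend on $K$, $\alpha$ and $p$.

\begin{lemma}\label{Lfield}
Let $K$ be as in Theorem \ref{T2} and let $\beta=\alpha/2$. There is a smooth field $Y$ on $\R^n\setminus K$ such that, almost everywhere,
\[
|Y|\le1,\qquad |Y-\nabla d|\le C_Kd^\beta,\qquad |\dv(d^{1-k}Y)|\le C_Kd^{\beta-k}.
\]
\end{lemma}

\begin{proof}
Let $P_\xi$ be the affine tangent plane to $K$ at $\xi$. Then
\begin{equation}\label{flat}
|d(x)-\dist(x,P_\xi)|\le C_K|x-\xi|^{1+\alpha},\qquad x\in\R^n,\ \xi\in K .
\end{equation}
Indeed, in a ball of fixed radius about $\xi$, the set $K$ is the graph over $P_\xi$ of a map bounded at $z$ by $C_K|z-\xi|^{1+\alpha}$. The points of $K$ and of $P_\xi$ nearest to $x$ lie within $2|x-\xi|$ of $\xi$. This proves \eqref{flat} for small $|x-\xi|$. Otherwise it holds because both distances are at most $|x-\xi|$.

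Take a smooth Whitney partition of unity $(\chi_j)$ on $\R^n\setminus K$ \cite[Chapter VI]{St}. The supports $Q_j$ have bounded overlap, $d$ is comparable to $\ell_j=\operatorname{diam}Q_j$ on $Q_j$, and $|\nabla\chi_j|\le C/\ell_j$. Let $\xi_j\in K$ be a point nearest to $Q_j$, and put $d_j=\dist(\cdot,P_{\xi_j})$. By \eqref{flat}, $|d_j-d|\le C_Kd^{1+\alpha}$ on $Q_j$.

Fix $\ell_*>0$ so small that $d_j\ge d/2$ on $Q_j$ whenever $\ell_j\le\ell_*$. For these $j$ the function $d_j$ is smooth near $Q_j$, with $|\nabla d_j|=1$ and $\Delta d_j=(k-1)/d_j$. Define
\[
Y=\sum_{\ell_j\le\ell_*}\chi_j\nabla d_j .
\]
Then $|Y|\le1$ and $d\,|\dv Y|\le C$ everywhere.

Suppose that $\ell_j\le\ell_*$ and that $d$ is differentiable at $x\in Q_j$. Then $z=x-d(x)\nabla d(x)$ belongs to $K$, so $d_j(z)\le C_Kd(x)^{1+\alpha}$ by \eqref{flat}. Since $d_j$ is convex,
\[
d(x)\,\nabla d_j(x)\cdot\nabla d(x)\ge d_j(x)-d_j(z)\ge d(x)-C_Kd(x)^{1+\alpha}.
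\]
Both gradients are unit vectors, so $|\nabla d_j-\nabla d|\le C_Kd^\beta$ a.e.\ on $Q_j$.

Where $d$ is small enough, every $j$ with $x\in Q_j$ occurs in the sum defining $Y$. There $|Y-\nabla d|\le C_Kd^\beta$, and since $\sum\nabla\chi_j=0$,
\[
d\dv Y=(k-1)\sum_j\chi_j\frac d{d_j}+d\sum_j\nabla\chi_j\cdot(\nabla d_j-\nabla d)=k-1+O(d^\beta).
\]
Consequently $d^k\dv(d^{1-k}Y)=d\dv Y+(1-k)Y\cdot\nabla d=O(d^\beta)$. Where $d$ is bounded below, the required estimates follow from $|Y|\le1$ and $d\,|\dv Y|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Use the field of Lemma \ref{Lfield}. It satisfies \eqref{Y}, since $d^{1-k}Y$ is locally Lipschitz. Put $D=\int d^\beta\dd\nu$. The lemma gives
\[
\int(1-Y\cdot\nabla d)\dd\nu+\int v^p\dd|\mu|\le C_KD .
\]
By \eqref{parts} with $\theta=1$, we also have $|\int Y\cdot\zeta\dd\nu|\le C_KD$. The third inequality in \eqref{Phi}, together with $|\nabla d-Y|\le\min(2,C_Kd^\beta)$, gives
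\[
\int|\nabla d-Y|\,|\zeta|\dd\nu\le2\eta\int\Phi(|\zeta|)\dd\nu+C_{p,\eta}C_KD .
\]
Inserting these bounds into \eqref{gs}, with $\eta$ small, yields
\[
I[u]\ge\tfrac12c_1\E-C_KD .
\]
Apply Lemma \ref{Lkey} to $y=(d/\delta)^\beta$, for which $a=\beta$ and $b=0$, with $\varepsilon=1$. Since $\beta<p$, for every $\delta>0$ we get
\[
D\le C(p,\beta)\,\delta^\beta\E+2\delta^{\beta-p}\int u^p\dd x .
\]
For small $\delta$ it follows that $I[u]+M\int u^p\dd x\ge\frac14c_1\E$. As $c_1$ does not depend on $K$, Propositions \ref{Pq} and \ref{PL} finish the proof.
\end{proof}

\section{Lower bounds for the best constant}

From now on $p=2$, $k=1$, $K=\partial\Omega$ and $U=\Omega$. In this section $-\Delta d\ge0$, and we take $Y=\nabla d$, so that $\mu=-\Delta d\ge0$. Expanding the square in $I[u]$ and using \eqref{parts} with $\theta=1$ gives
\begin{equation}\label{id2}
I[u]=\int|\zeta|^2\dd\nu+\frac12\int v^2\dd\mu .
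\end{equation}
We normalize $\|u\|_{2^*}=1$ and put
\[
g=\frac1{n-2},\qquad s=2+2g=\frac{2(n-1)}{n-2},\qquad\text{so that}\qquad 2(s-1)=\frac{sn}{n-1}=2^* .
\]

\begin{proof}[Proof of Theorem \ref{T3}(a)]
We repeat the truncation argument with a better cutoff. Define
\[
\psi(y)=\begin{cases}y-y^2/2,&0\le y\le1,\\ 1/2,&y\ge1,\end{cases}
\qquad\qquad
\theta(y)=\int_0^1\psi(yt^g)\dd t .
\]
Then $\theta$ is $C^1$ and nondecreasing, and $0\le\theta\le\psi\le\frac12$. Integrating the $t$-derivative of $t\psi(yt^g)$ over $[0,1]$ gives $\theta+gy\theta'=\psi$. In particular $y\theta'$ is bounded.

We claim that
\begin{equation}\label{ode}
(1+g)y\theta'-\psi^2-y(1-2\psi)\ge-\frac{y^2}4\qquad(y>0).
\end{equation}
For $y\ge1$ this follows from $\theta'\ge0$ and $\psi=\frac12$. For $y\le1$ we have $\theta=\frac y{1+g}-\frac{y^2}{2(1+2g)}$, so $(1+g)y\theta'\ge y-y^2$. The left side of \eqref{ode} is then at least
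\[
y-y^2-\Big(y-\frac{y^2}2\Big)^2-y(1-y)^2=-\frac{y^4}4\ge-\frac{y^2}4 .
\]

Now let $y=\kappa\,d\,u^{2g}$ with $\kappa>0$. Then $d\,\nabla\log y=(1+g)\nabla d+2g\zeta$. Lemma \ref{Lparts}, applied to $\theta(y)$, gives
\[
\frac12\int v^2\dd\mu\ge\int v^2\theta(y)\dd\mu
=\int\big[2\psi(y)\,\nabla d\cdot\zeta+(1+g)y\theta'(y)\big]\dd\nu .
\]
Hence, by \eqref{id2},
\[
I[u]\ge\int\big[\,|\zeta+\psi\nabla d|^2-\psi^2+(1+g)y\theta'\,\big]\dd\nu .
\]
Moreover,
\[
|\zeta+\psi\nabla d|^2\ge2y\,|\zeta+\psi\nabla d|-y^2\ge2y\,|\zeta+\tfrac12\nabla d|-y(1-2\psi)-y^2 .
\]
Using \eqref{ode} and $\zeta+\frac12\nabla d=d\,\nabla u/u$, we conclude that
\[
I[u]\ge\int\Big[2y\,\frac{d|\nabla u|}u-\frac54y^2\Big]\dd\nu
=2\kappa\int u^{s-1}|\nabla u|\dd x-\frac54\kappa^2 .
\]
The sharp $L^1$ Sobolev inequality $\|\nabla w\|_1\ge n\omega_n^{1/n}\|w\|_{n/(n-1)}$, applied to $w=u^s$, shows that the last integral is at least $n\omega_n^{1/n}/s$. Maximizing over $\kappa$ gives
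\[
I[u]\ge\frac45\,\frac{n^2\omega_n^{2/n}}{s^2}=\frac45\Big(\frac{n-2}{n-1}\Big)^2A_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Write $x=(x',z)$ with $z>0$, and $I=I[u]$. Here $d=z$ and $\mu=0$, so \eqref{id2} becomes
\[
I=\int\big(|\nabla_{x'}u|^2+z\,|\partial_zv|^2\big)\dd x .
\]
As in the first step of the proof of \cite[Proposition 2.1]{FL},
\[
u(x',z)^s=z^{s/2}v(x',z)^s\le s\int_z^\infty t^{s/2}v^{s-1}|\partial_tv|\dd t
= s\int_z^\infty u^{s-1}\,t^{1/2}|\partial_tv|\dd t .
\]
Integrating in $x'$ and using the Cauchy--Schwarz inequality, we get $\int u(x',z)^s\dd x'\le sI^{1/2}$ for every $z$. H\"older's inequality and the Sobolev inequality in $\R^{n-1}$ now give
\[
\int u^{2^*}\dd x'
\le\Big(\int u^{\frac{2(n-1)}{n-3}}\dd x'\Big)^{\frac{n-3}{n-1}}\Big(\int u^s\dd x'\Big)^{\frac2{n-1}}
\le\frac{(s^2I)^{1/(n-1)}}{S_{n-1}}\int|\nabla_{x'}u|^2\dd x' .
\]
Integrating in $z$ yields $I^n\ge S_{n-1}^{\,n-1}s^{-2}$.

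Put $b=(n-1)(n-3)/4$. Then $S_{n-1}^{\,n-1}=b^{n-1}n^2\omega_n^2$, and $(n/s)^2\ge(n-2)^2/4\ge b$. Hence $I\ge b\,\omega_n^{2/n}\ge(1-4/n)A_n$.
\end{proof}

\section{The counterexample: proof of Theorem \ref{T3}(c)}

We construct a polytope that contains almost all of the unit sphere, while a fixed proportion of the sphere lies within distance $O(1/n)$ of its boundary. The relevant facets are nearly parallel to the radial direction at those points. As a result, confining a function to a suitable thin spherical shell costs less energy than the Hardy term gains. The idea of using exponentially many random facets comes from Nazarov's work on Gaussian perimeter \cite{N}.

Let $n\ge10^{12}$ and set
\[
a=\frac1{25},\qquad \beta=(n-3)a,\qquad h=\frac{20}{a\beta}=\frac{12500}{n-3}.
\]
Then $(1-h)^{-2}\le1+3\cdot10^{-8}$.

\medskip\noindent\emph{Step 1: the facets.}
Let $\sigma$ be the uniform probability measure on $\mathbb S^{n-1}$, and let $P(t)=\sigma\{\xi:\xi_1>t\}$. The density of $\xi_1$ is proportional to $(1-t^2)_+^{(n-3)/2}$. Its logarithmic derivative on $[a,1)$ is at most $-\beta$. Therefore
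\[
P(a+18/\beta)\le e^{-18}P(a).
\]
Let $N=\lceil1/P(a)\rceil$, so that $1\le NP(a)\le2$. For unit vectors $e_1,\dots,e_N$ put
\[
F(x)=\max_{1\le i\le N}x\cdot e_i .
\]
If the $e_i$ are independent with law $\sigma$, the expectation of $\sigma\{F>a\}$ is $1-(1-P(a))^N\ge1-e^{-1}$. Fix a choice with $\sigma\{F>a\}\ge1-e^{-1}$. For this choice, the union bound gives the first of the following estimates, and the second follows from it:
\begin{equation}\label{meas}
\sigma\{F>a+18/\beta\}\le2e^{-18},\qquad
\sigma\{a<F\le a+18/\beta\}\ge\frac12 .
\end{equation}
Define the bounded convex polytope
\[
\Pi=\{x\in(-2,2)^n:\ F(x)<a+20/\beta\}.
\]

\medskip\noindent\emph{Step 2: the test function and the domain.}
In polar coordinates $x=r\xi$, let $u(x)=w(r)\eta(\xi)$, where
\[
w(r)=r^{-\frac{n-1}2}\sin\Big(\frac{\pi(1-r)}h\Big)\mathbf 1_{[1-h,1]}(r),
\qquad
\eta(\xi)=\min\Big\{1,\big(19-\beta(F(\xi)-a)\big)_+\Big\}.
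\]
The function $u$ is Lipschitz. It is supported in the compact convex set
\[
Z=\{x:\ |x|\le1,\ F(x)\le a+19/\beta\}\subset\Pi .
\]
Let $\Omega$ be any convex domain with $Z\subset\Omega\subset\Pi$. Since convex bodies can be approximated by smooth ones, we can take $\Omega$ smooth. By mollification, $u$ may be used as a test function for $S(\Omega)$.

\medskip\noindent\emph{Step 3: the energy.}
Writing $w=r^{-(n-1)/2}\phi$ and integrating by parts gives
\[
\int w'^2r^{n-1}\dd r=\int\Big(\phi'^2+\frac{(n-1)(n-3)}{4r^2}\phi^2\Big)\dd r .
\]
Since $\pi^2/h^2=\pi^2\beta^2/250000\le4\cdot10^{-5}\beta^2$, the radial energy satisfies
\begin{equation}\label{rad}
\frac{\int|\partial_ru|^2\dd x}{\int u^2\dd x}\le\frac{n^2}4(1+3\cdot10^{-8})+4\cdot10^{-5}\beta^2 .
\end{equation}

The function $\eta$ is $\beta$-Lipschitz and equals $1$ on $\{F\le a+18/\beta\}$. By \eqref{meas}, we have $\frac12\le\int\eta^2\dd\sigma\le1$ and $\int|\nabla_\xi\eta|^2\dd\sigma\le2e^{-18}\beta^2$. So the angular energy satisfies
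\begin{equation}\label{ang}
\frac{\int r^{-2}|\nabla_\xi u|^2\dd x}{\int u^2\dd x}\le\frac{4e^{-18}\beta^2}{(1-h)^2}\le10^{-7}\beta^2 .
\end{equation}

Finally, suppose $1-h\le r\le1$ and $a<F(\xi)\le a+18/\beta$. Then $\eta(\xi)=1$. Since $\Omega\subset\Pi$, the distance from $r\xi$ to $\partial\Omega$ is at most its distance to each hyperplane $\{x\cdot e_i=a+20/\beta\}$. Thus
\[
d(r\xi)\le a+\frac{20}\beta-rF(\xi)\le ah+\frac{20}\beta=\frac{40}\beta .
\]
By the second estimate in \eqref{meas},
\begin{equation}\label{har}
\frac{\int u^2/(4d^2)\dd x}{\int u^2\dd x}\ge\frac12\cdot\frac{\beta^2}{6400}\ge7.8\cdot10^{-5}\beta^2 .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Adding \eqref{rad} and \eqref{ang} and subtracting \eqref{har}, we obtain
\begin{align*}
\frac{I[u]}{\int u^2\dd x}
&\le\frac{n^2}4(1+3\cdot10^{-8})-3.75\cdot10^{-5}\beta^2\\
&=\frac{n^2}4\Big(1+3\cdot10^{-8}-2.4\cdot10^{-7}\big(1-\tfrac3n\big)^2\Big)
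\le\frac{n^2}4(1-2\cdot10^{-7}).
\end{align*}
Since $u$ is supported in the closed unit ball, H\"older's inequality gives $\int u^2\dd x\le\omega_n^{2/n}\|u\|_{2^*}^2$. Therefore
\[
S(\Omega)\le(1-2\cdot10^{-7})A_n<(1-4/n)A_n\le S(\R^n_+),
\]
where the last inequality is part (b). \qed

\end{document}
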